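# Near-Optimal Instance-dependent Sample Complexity Bounds for General Zero-sum Matrix Games

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to logarithmic factors, how many noisy payoff observations are needed to find an $\varepsilon$-Nash equilibrium of a given $n\times m$ zero-sum game. A pair of mixed strategies presents each player with a bandit problem. Let $H$ be the smallest combined best-arm complexity of these two problems over all approximate equilibria. We prove that $\Omega(H\log(1/\delta))$ samples are necessary. For bounded payoffs, one algorithm uses $O(H\log(1/\delta)+H\log H\log\log H)$ expected samples on every game, with no assumption on uniqueness, support size or conditioning. This answers a question of Maiti (2025). In contrast with bandits, an additive $H\log H$ term cannot be avoided. We also characterize the cost of finding strategies whose payoff is within $\varepsilon$ of the value, tightly up to a doubly logarithmic factor in each fixed dimension.

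## 1 Introduction

The cost of finding a good arm in a stochastic bandit is governed by a sum of inverse squared gaps. Maiti, Jamieson and Ratliff (2023), cited below as MJR, began the search for a counterpart in zero-sum games. They treated $2\times2$ games, obtained partial results for $n\times2$ games, and left larger games open. Their method finds the support of the equilibrium and then uses a closed-form solution. We treat all sizes by a method that needs neither step.

Let $A\in\mathbb R^{n\times m}$ be unknown, with value $V_A$, and put $N=n+m\ge3$. In each round the players, who follow a common algorithm, choose an entry $(i,j)$. They observe an independent sample with mean $A_{ij}$ and 1-sub-Gaussian noise. After $\tau$ rounds they output a pair $z=(x,y)$ in $\mathcal Z=\triangle_n\times\triangle_m\subset\mathbb R^N$. There are two objectives:

1. an **$\varepsilon$-good solution**, meaning $|V_A-x^\top Ay|\le\varepsilon$;
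2. an **$\varepsilon$-Nash equilibrium**, meaning that neither player gains more than $\varepsilon$ by deviating.

An algorithm is *$(\varepsilon,\delta)$-PAC-good*, or *$(\varepsilon,\delta)$-PAC-Nash*, on a class of matrices if on each member it stops almost surely and meets the corresponding objective with probability at least $1-\delta$. Lower bounds refer to standard Gaussian noise. The letters $c,C$ denote positive absolute constants, and $\|A\|_\infty=\max_{ij}|A_{ij}|$.

We call the $N$ coordinates *actions*. They form a row block and a column block. The payoff vector at $z$ is $G_A(z)=(Ay,-A^\top x)$. The gaps of row $i$ and column $j$ are
$$\Delta_i^A(z)=\max_{i'}(Ay)_{i'}-(Ay)_i,\qquad \Delta_j^A(z)=(A^\top x)_j-\min_{j'}(A^\top x)_{j'},$$
and the duality gap is $\operatorname{gap}_A(z)=\max_i(Ay)_i-\min_j(A^\top x)_j$. We drop $A$ when it is clear. A pair with duality gap at most $\varepsilon$ is $\varepsilon$-Nash, and an $\varepsilon$-Nash pair has duality gap at most $2\varepsilon$.

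### 1.1 Contributions

Write $\sum'$ for a sum over all actions that omits one largest term from each block. Our main quantity is
$$H_\varepsilon(A)=\min_{z:\ \operatorname{gap}(z)\le\varepsilon}\ {\sum_k}'\ \frac1{(\varepsilon+\Delta_k(z))^2}.$$

Abbreviate it to $H$. Finding an $\varepsilon$-Nash equilibrium takes at least $cH\log(1/\delta)$ expected samples (Theorem 3). Our main result, Theorem 5, is an algorithm that on every $A\in[-1,1]^{n\times m}$ takes at most
$$CH\Big(\log\frac{2+H}{\delta}+\log N\log\log N\Big)$$
expected samples. The two bounds agree up to an absolute constant once $\delta$ is small. Corollary 1 covers unbounded payoffs.

One might hope to reduce the overhead to $\log\log H$, as for bandits. Theorem 4 rules this out. It gives games on which every algorithm needs $cH\log(H/\delta)$ samples once the actions are randomly relabeled. As a function of $H$ and $\delta$, Theorem 5 is therefore optimal except for a factor $\log\log N$ in a term that does not involve $\delta$.

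For $\varepsilon$-good solutions we introduce a radius $\rho_\varepsilon(A)$. For every real matrix, the cost is $\rho_\varepsilon^{-2}\log(1/\delta)$ up to factors depending on the dimension and a doubly logarithmic factor (Theorems 1 and 2).

### 1.2 Related Work

**Complexity of Matrix Games.** Sampling versions of exponential weights solve bounded games with $\tilde O(N/\varepsilon^2)$ observations (Grigoriadis and Khachiyan, 1995; Auer et al., 2002). We always have $H_\varepsilon\le N/\varepsilon^2$.

**Instance Dependent Bounds for Games.** For games with a strict saddle point, let $H_1$ be the sum of inverse squared gaps in its row and column. Zhou et al. (2017) proved the lower bound $\Omega(H_1\log(1/\delta))$ for finding it. Maiti et al. (2024) proved the upper bound $O(H_1\log(nm\log H_1/\delta)\log(nm))$. Maiti (2025) posed the general case as an open problem.

The closest bound for general games is due to Ito et al. (2025). Their regret bound shows that the expectation of the average play is an $\varepsilon$-equilibrium after $\tilde O\big((K-2)/\varepsilon^2+\sum_k1/(\varepsilon\Delta_k)\big)$ rounds. Here $K$ counts the actions in a maximal equilibrium support, and the sum runs over the other actions. Our bound replaces $1/(\varepsilon\Delta_k)$ by $(\varepsilon+\Delta_k)^{-2}$. For constant $K$, constant gaps and $\varepsilon=N^{-1/2}$, this improves $\tilde O(N^{3/2})$ to $\tilde O(N)$. Their dynamics are uncoupled, while ours are not.

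Jiang and Zhang (2026) control the bias of an equilibrium estimate. Abe et al. (2026) bound the cumulative duality gap of Thompson sampling when the equilibrium is unique. Both involve further instance-specific constants. Poiani et al. (2025), extending Degenne and Koolen (2019), give a general theory of the limit $\delta\to0$ that covers $\varepsilon$-Nash equilibria. Our bounds are non-asymptotic.

**Instance Dependent Bounds in Stochastic Bandits.** For $m=1$, $H_\varepsilon$ is the classical best-arm complexity (Mannor and Tsitsiklis, 2004), and a doubly logarithmic overhead suffices (Karnin et al., 2013).

Our algorithm borrows several ideas from online learning. Its first phase uses implicit normalization (Audibert and Bubeck, 2009), a potential held constant (Chaudhuri et al., 2009), and a self-bounding argument (Zimmert and Seldin, 2021; Ito et al., 2025). Its exponents are those of the decoupled $2/3$-Tsallis algorithm of Rouyer and Seldin (2020). Its second phase is the Grigoriadis–Khachiyan method with a separate learning rate for each expert, as in Gaillard et al. (2014). Perturbing payoffs near a pure pair appears in Algorithm 2 of MJR.

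## 2 Results for $\varepsilon$-Good Solutions of $n\times m$ Matrix Games

Consider the well-supported approximate equilibria
$$\mathcal W_A(\rho)=\{z\in\mathcal Z:\ \Delta_k(z)\le\rho\text{ whenever }z_k>0\}.$$
Let $\operatorname{diam}_A(\rho)\le4$ be the $\ell_1$-diameter of this set, and define
$$\rho_\varepsilon(A)=\sup\{\rho:\ \rho\cdot\operatorname{diam}_A(\rho)\le\varepsilon\}\in[\varepsilon/4,\infty).$$

If the entries are known to accuracy $\rho$, the equilibrium is located to within about $\operatorname{diam}_A(\rho)$. The error in the payoff is the product of these two uncertainties. For example, let $A=[a,b;c,d]$ have no pure equilibrium, and put $D=a-b-c+d$. Then $\operatorname{diam}_A(\rho)=8\rho/|D|$ for small $\rho$, which gives the rate $1/(\varepsilon|D|)$ of MJR.

### 2.1 Lower bound with respect to $\rho_\varepsilon$

**Theorem 1.** Let $\varepsilon>0$ and $\delta\le1/30$. Every algorithm that is $(\varepsilon,\delta)$-PAC-good on $\mathbb R^{n\times m}$ satisfies $\mathbb E_A\tau\ge c\,\rho_\varepsilon(A)^{-2}\log(1/\delta)$ for every $A$.

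The proof, in Appendix B, finds four matrices near $A$ with no common $\varepsilon$-good solution.

### 2.2 Upper bound for $\varepsilon$-good solution

> **Algorithm 1.** For $h=1,2,\dots$:
> 1. Bring the number of samples of each entry to $2^h$. Let $\hat A$ be the empirical matrix and $r=\sqrt{2^{1-h}\log(4nmh^2/\delta)}$.
> 2. If $r\cdot\operatorname{diam}_{\hat A}(2r)\le\varepsilon$, return an equilibrium of $\hat A$.

**Theorem 2.** Algorithm 1 is $(\varepsilon,\delta)$-PAC-good on $\mathbb R^{n\times m}$. With probability at least $1-\delta$,
$$\tau\le Cnm\Big(1+\rho_\varepsilon^{-2}\log\frac{nm\log(e+1/\rho_\varepsilon)}{\delta}\Big).$$

The proof is in Appendix B. We make no claim about the time needed to compute the diameter.

## 3 Results for $\varepsilon$-Nash Equilibrium of $n\times m$ Matrix Games

Suppose a pair $z$ is proposed. To check row $i$, we play it against columns drawn from $y$ until its payoff is known to within about $\varepsilon+\Delta_i(z)$. Columns are checked in the same way. Thus $H_\varepsilon$ is the cost of checking the approximate equilibrium that is easiest to check. We will show that finding one costs little more.

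The next statement, proved in Appendix A, relates $H_\varepsilon$ to exact equilibria.

**Proposition 1.** Let $z^*$ be any equilibrium and $P=\sum'_k(z_k^*)^{2/3}$. Then
$$\frac{P^3}{9\varepsilon^2}\le H_\varepsilon(A)\le{\sum_k}'\frac1{(\varepsilon+\Delta_k(z^*))^2}.$$
If $z^*$ is unique and not pure, then $\limsup_{\varepsilon\to0}\varepsilon^2H_\varepsilon(A)\le4P^3$.

For fully mixed $2\times2$ games, $P^3$ has the order of the coefficient $\Delta_{m_2}^2/D^2$ of MJR.

Our bounds can improve on theirs even at that size. For $A=[0,0;-\sqrt\varepsilon,1]$, their upper bound has order $\varepsilon^{-2}$, and the side condition of their lower bound fails. The pair $x=(1-\sqrt\varepsilon,\sqrt\varepsilon)$, $y=(1,0)$ shows that $H_\varepsilon\le2/\varepsilon$.

### 3.1 Lower bound with respect to $H_\varepsilon$

**Theorem 3.** Let $\delta\le1/30$, and let an algorithm be $(\varepsilon,\delta)$-PAC-Nash on $\mathcal M$. Then $\mathbb E_A\tau\ge cH_\varepsilon(A)\log(1/\delta)$ in each of these cases:

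- (i) $\mathcal M=\mathbb R^{n\times m}$, for every $A$ and every $\varepsilon>0$;
- (ii) $\mathcal M=[-1,1]^{n\times m}$, for every $A\in\mathcal M$ with $|V_A|\le1/2$ and every $\varepsilon\le1/20$.

The proof, in Appendix D, uses the algorithm's mean output as the witness for $H_\varepsilon$. Case (ii) needs some restriction on $V_A$. The all-ones $n\times1$ matrix has $H_\varepsilon=(n-1)/\varepsilon^2$, yet within the bounded class a single row can be certified on its own.

No larger bound holds for a fixed bounded matrix, as Appendix E shows.

**Proposition 2.** For each $A\in[-1,1]^{n\times m}$, $\varepsilon\le1$ and $\delta\le1/2$, some algorithm depending on $A$ is $(\varepsilon,\delta)$-PAC-Nash on $[-1,1]^{n\times m}$ and has $\mathbb E_A\tau\le CH_\varepsilon(A)\log(1/\delta)$.

### 3.2 Lower bound for games with relabeled actions

No single algorithm attains the bound of Proposition 2 on all games.

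**Theorem 4.** Let $L\ge70$, $n=8^L$, $m=2^L$ and $\varepsilon=2^{-L-2}$. There is a matrix $A\in\{-1,0,1\}^{n\times m}$ with $H=H_\varepsilon(A)=\Theta(n)$ and the following property. For $\delta\le1/30$, every algorithm that is $(\varepsilon,\delta)$-PAC-Nash on $[-1,1]^{n\times m}$ takes at least $cH\log(H/\delta)$ expected samples when the rows and columns of $A$ are permuted uniformly at random.

The matrix hides a chain of $L$ rows, each indicating where to look for the next. The proof is in Appendix D.

### 3.3 Upper bound for $\varepsilon$-Nash equilibrium

A *tolerance vector with budget $T$* is a vector $s\in(0,\infty)^N$ with $\sum_ks_k^{-2}=T$ on each block. The number $s_k$ is the accuracy to which action $k$ will be measured. Let $[X]_a$ denote $X$ clipped to $[-a,a]$.

> **Estimate$(z,s)$.** Draw a row $I$ with probability $1/(Ts_I^2)$, and observe $X$ in that row at a column drawn from $y$. Draw a column $J$ with probability $1/(Ts_J^2)$, and observe $X'$ in that column at a row drawn from $x$. Return the vector $\hat g$ with
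> $$\hat g_I=Ts_I^2[X]_{1/s_I},\qquad \hat g_J=-Ts_J^2[X']_{1/s_J},$$
> and all other coordinates zero.

> **Step$(s)$.** Let $\gamma=1/(50T)$. Take $z_k\propto s_k^{-3}$ on each block and $\hat g=\text{Estimate}(z,s)$. Return $s^+=(1-\gamma)s-\gamma\hat g+\nu$, where $\nu$ is constant on each block and makes $s^+$ a tolerance vector with budget $T$.

The shift $\nu$ exists and is unique, because each block sum decreases continuously from $\infty$ to $0$ over the shifts that keep the block positive.

Repeated steps produce tolerances that are good in expectation. The first phase below uses medians to make them good simultaneously for all actions. The second phase solves the game and produces an observable bound on the duality gap.

> **Certify$(B,\eta,W,\delta)$.** Divide all observations of $B$ by 4.
>
> *Phase 1.* Let $T=2^{21}W$, and let $\Lambda$ be the least power of two with $\Lambda\ge2\log(100N)$. Start with $s_k=\sqrt{n/T}$ on rows and $s_k=\sqrt{m/T}$ on columns. For $\ell=\Lambda,\Lambda/2,\dots,1$:
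> 1. From $s$, run $2\Lambda/\ell+1$ independent chains of $700T\ell$ Steps. When $\ell=\Lambda$, use $700T(\Lambda+\lceil\log T\rceil)$ Steps instead.
> 2. Replace each $s_k$ by the smaller of 1 and the median of its final values. Multiply each block by the constant that restores budget $T$.
>
> *Phase 2.* Let $b=s/200$, which has budget $T'=200^2T$. Put $\alpha=1/(32T')$ and $M=\lceil256T'\log(2nm/\delta)\rceil$. Let $v$ range over the $nm$ vertices of $\mathcal Z$. For $t=1,\dots,M$:
> 1. Set $z_t=\sum_v\pi_{t,v}v$, with probabilities $\pi_{t,v}\propto\langle v,b\rangle^{-1}\exp\big(\alpha\sum_{r<t}Y_{r,v}\big)$.
> 2. Draw $\hat g_t=\text{Estimate}(z_t,b)$ and set $Y_{t,v}=\big(\langle v,\hat g_t+b\rangle-\langle z_t,b\rangle\big)/\langle v,b\rangle$.
>
> Return $\bar z=\frac1M\sum_tz_t$ if $\langle\bar z,b\rangle\le\eta/4$. Otherwise report failure.

**Lemma 1.** Suppose observations of $B$ have second moment at most 16, and $W\ge N$ is an integer. Certify uses at most $CW(\log(W/\delta)+\log N\log\log N)$ observations. Moreover:

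- (a) The probability that it returns a pair with $\operatorname{gap}_B>\eta$ is at most $\delta$.
- (b) If $H_{3\eta}(B)\le W$ and $\eta\ge1/(12\sqrt W)$, it returns a pair with $\operatorname{gap}_B\le\eta$ with probability at least $0.99-\delta$.

This suffices when $H_\varepsilon\gtrsim\varepsilon^{-2}$. Otherwise the equilibria lie near a pure pair, and we magnify the game around that pair.

> **Algorithm 2.** For stages $h=1,2,\dots$, put $W=2^hN$, $\eta=1/(12\sqrt W)$ and $\delta_h=2^{-h}\delta/50$. A failed call ends the stage.
> 1. Call $\tilde z=\text{Certify}(A,\max\{\varepsilon,\eta\},W,\delta_h)$. If $\varepsilon\ge\eta$, return $\tilde z$.
> 2. Let $i_0,j_0$ be the heaviest row and column of $\tilde z$. Put $v_0=(e_{i_0},e_{j_0})$, $\kappa=\varepsilon/(3\eta)$, and
> $$B_{ij}=(1-\kappa)(A_{ij_0}+A_{i_0j})+\kappa A_{ij}-2\eta\mathbf 1\{i=i_0\}+2\eta\mathbf 1\{j=j_0\}.$$
> 3. Call $z'=\text{Certify}(B,\eta,W,\delta_h)$, simulating each observation of $B$ by three of $A$.
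> 4. If $x'_{i_0}\ge1/2$ and $y'_{j_0}\ge1/2$, return $(1-\kappa)v_0+\kappa z'$.

**Theorem 5.** Let $A\in[-1,1]^{n\times m}$, $\varepsilon\in(0,1]$, $\delta\in(0,1)$ and $H=H_\varepsilon(A)$. With probability at least $1-\delta$, Algorithm 2 returns a pair with duality gap at most $\varepsilon$. Furthermore,
$$\mathbb E_A\tau\le CH\Big(\log\frac{2+H}\delta+\log N\log\log N\Big).$$
Sub-Gaussianity is not needed: it suffices that observations have second moment at most 3.

**Corollary 1.** For $\varepsilon\in(0,1]$ and $\delta\in(0,1)$, one algorithm is $(\varepsilon,\delta)$-PAC-Nash on all of $\mathbb R^{n\times m}$ and satisfies
$$\mathbb E_A\tau\le C\,(H_\varepsilon(A)+nm)\Big(\log\frac{2+\|A\|_\infty}{\varepsilon\delta}+\log N\log\log N\Big).$$

The proofs are in Appendices C and E.

## 4 Conclusion and Open Questions

Up to logarithms, finding an approximate equilibrium is as hard as the easiest pair of bandit problems that an approximate equilibrium induces. One logarithm is an unavoidable cost of the search.

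Two quantitative gaps remain. We do not know whether the factor $\log\log N$ in Theorem 5 can be removed, which would match Theorem 4 exactly. For $\varepsilon$-good solutions, our bounds differ by about $nm$, and the right dependence on the dimension is open. It is also natural to ask whether uncoupled players can attain $H_\varepsilon$.

## A Properties of Matrix Games

For $u,z\in\mathcal Z$, the definitions give
$$\langle u,G(z)\rangle=-\langle z,G(u)\rangle,\qquad \operatorname{gap}(z)=\max_{u\in\mathcal Z}\langle u,G(z)\rangle=\langle z,\Delta(z)\rangle.$$
In particular the duality gap is convex, and
$$\langle u,\Delta(z)\rangle=\operatorname{gap}(z)-\langle u,G(z)\rangle\le\operatorname{gap}(z)+\operatorname{gap}(u).\tag{1}$$
We also use $V_A\le\max_i(Ay)_i\le V_A+\operatorname{gap}(z)$. Statements about rows transfer to columns on replacing $A$ by $-A^\top$. The sum $\sum'$ is monotone in its terms.

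**Lemma 2.** $H_\varepsilon(A)$ is nonincreasing in $\varepsilon$, and $H_{\varepsilon/R}(A/R)=R^2H_\varepsilon(A)$ for $R>0$. For $\theta\in(0,1]$ we have $H_{\theta\varepsilon}\le4\theta^{-2}H_\varepsilon$. If $\|A\|_\infty\le1$ and $\varepsilon\le1$, then $N\le27H_\varepsilon$.

*Proof.* The first two claims follow from the definition. For the last, each of the $N-2\ge N/3$ terms is at least $1/9$.

For the third, let $z$ attain $H_\varepsilon$, let $z^*$ be an equilibrium, and put $z'=\theta z+(1-\theta)z^*$. Then $\operatorname{gap}(z')\le\theta\varepsilon$ and $(Ay')_i\le V_A+\theta(\varepsilon-\Delta_i(z))$. Hence
$$\theta\varepsilon+\Delta_i(z')\ge\theta\max\{\varepsilon,\Delta_i(z)\}\ge\theta(\varepsilon+\Delta_i(z))/2.$$
The same holds for columns. ∎

**Proof of Proposition 1.** The upper bound follows by taking $z=z^*$. For the lower bound, let $z$ attain $H_\varepsilon$ and put $d_k=\varepsilon+\Delta_k(z)$. By (1), $\langle z^*,d\rangle\le3\varepsilon$. Hölder's inequality over the actions counted in $H_\varepsilon$ gives
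$$P\le\sum(z_k^*d_k)^{2/3}(d_k^{-2})^{1/3}\le(3\varepsilon)^{2/3}H_\varepsilon^{1/3}.$$

Now let $z^*$ be unique. By Bohnenblust et al. (1950), its supports $I,J$ have equal size and all other actions have positive gaps. Let $i_0$ be the heaviest row. On vectors $w$ supported on $J$ with sum zero, consider the linear map
$$w\mapsto\big((Aw)_{i_0}-(Aw)_i\big)_{i\in I\setminus\{i_0\}}.$$
If $w$ is in its kernel, then $Aw$ is constant on $I$. That constant equals $x^{*\top}Aw=0$. So $y^*+tw$ is optimal for small $t$, which forces $w=0$. The map is therefore bijective.

Choose $w$ with image $\big((x_i^*)^{-1/3}/(2P)\big)_i$, put $y=y^*+\varepsilon w$, and construct $x$ symmetrically. For small $\varepsilon$, each supported action other than the two heaviest has gap $\varepsilon(z_k^*)^{-1/3}/(2P)$. The gaps of unsupported actions stay bounded away from zero. Thus $\operatorname{gap}(x,y)=(1/2+o(1))\varepsilon$, and $H_\varepsilon\le4P^3/\varepsilon^2+O(1)$. ∎

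**Lemma 3.** Suppose an algorithm stops almost surely under $A$ and $B$, and let $\tau_{ij}$ count its samples of entry $(i,j)$. If an event $F$ determined by the output has $\mathbb P_A(F)\ge1/7$ and $\mathbb P_B(F)\le\delta\le1/30$, then
$$\sum_{ij}\mathbb E_A[\tau_{ij}]\,(A_{ij}-B_{ij})^2\ge\tfrac1{32}\log(1/\delta).$$

*Proof.* By Lemma 1 of Kaufmann et al. (2016), half the left side is at least the binary relative entropy $\operatorname{kl}(\mathbb P_A(F),\mathbb P_B(F))$. This is at least
$$\operatorname{kl}(1/7,\delta)\ge\tfrac17\log\tfrac1{20\delta}\ge\tfrac1{63}\log\tfrac1\delta.\qquad∎$$

## B Proof of $\varepsilon$-Good Solution Bounds

**Proof of Theorem 2.** The algorithm stops because $r\to0$. By a union bound, with probability at least $1-\delta$ we have $\|\hat A-A\|_\infty\le r$ in all rounds. Assume this event. The gaps in $A$ and $\hat A$ then differ by at most $2r$.

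Let $z$ be the output and $z^*$ an equilibrium of $A$. Then $z\in\mathcal W_A(2r)$ and $z,z^*\in\mathcal W_{\hat A}(2r)$. Therefore
$$V_A-x^\top Ay\le(x^*-x)^\top Ay=\sum_i(x_i-x_i^*)\Delta_i^A(z)\le r\|x-x^*\|_1\le\varepsilon.$$
The opposite inequality is symmetric.

Finally, $\mathcal W_{\hat A}(2r)\subseteq\mathcal W_A(4r)$, so the algorithm has stopped once $4r<\rho_\varepsilon$. Solving this inequality for $2^h$ gives the bound. ∎

**Proof of Theorem 1.** Put $\rho=2\rho_\varepsilon$. There are $z^1,z^2\in\mathcal W_A(\rho)$ with $\rho\|z^1-z^2\|_1>\varepsilon$. By symmetry, assume $\rho\|x^1-x^2\|_1>\varepsilon/2$. For $a=1,2$, the pair $z^a$ is an exact equilibrium of
$$B^a_{ij}=A_{ij}+\Delta_i(z^a)\mathbf 1\{x_i^a>0\}-\Delta_j(z^a)\mathbf 1\{y_j^a>0\}.$$

Let $u=8\rho\operatorname{sign}(x^1-x^2)$, $B^3=B^1+u\mathbf 1^\top$ and $B^4=B^2-u\mathbf 1^\top$. Playing $x^1$ in $B^3$ and $x^2$ in $B^4$ shows that
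$$V_{B^3}+V_{B^4}-V_{B^1}-V_{B^2}\ge\langle x^1-x^2,u\rangle>4\varepsilon.$$
Since $B^3+B^4=B^1+B^2$, no pair is $\varepsilon$-good for all four matrices. So for some $a$, the output under $A$ fails for $B^a$ with probability at least $1/4$. As $\|B^a-A\|_\infty\le9\rho$, Lemma 3 completes the proof. ∎

## C Proof of $\varepsilon$-Nash Equilibrium Upper Bound

**Proof of Theorem 5.** Simulated observations of $B$ have $L^2$ norm at most $2\sqrt3+2\eta<4$, so Lemma 1 applies to every call. By Lemma 1(a), with probability at least $1-2\sum_h\delta_h\ge1-\delta$, every pair returned by Certify has the requested accuracy. The output is then correct, directly in line 1 and by Lemma 4(a) below in line 4.

Consider a stage with $W\ge H$. Lemma 1(b) applies to its first call by monotonicity of $H_\varepsilon$. If that call succeeds and $\varepsilon<\eta$, Lemma 4(b) shows that Lemma 1(b) applies to the second call, and that its success ends the algorithm. So the stage ends the algorithm with conditional probability at least $0.96$.

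Let $h_*$ be the first such stage. By Lemma 2, it has $W\le2\max\{H,N\}\le54H$. Stage $h$ costs at most $CW(\log(W/\delta)+\log N\log\log N)$ samples. The stages up to $h_*$ therefore cost at most the claimed bound in total. Stage $h_*+j$ costs $O((j+1)2^j)$ times that bound and is reached with probability at most $25^{-j}$. Summing over $j$ proves the theorem. ∎

### C.1 Consequences of Algorithm 2's conditional statements

**Lemma 4.** Consider a stage with $\varepsilon<\eta$.

- (a) If $\operatorname{gap}_B(z')\le\eta$ and $x'_{i_0},y'_{j_0}\ge1/2$, then $\operatorname{gap}_A((1-\kappa)v_0+\kappa z')\le\varepsilon$.
- (b) If $W\ge H_\varepsilon(A)$ and $\operatorname{gap}_A(\tilde z)\le\eta$, then $H_{3\eta}(B)\le W$. Moreover, every $z'$ with $\operatorname{gap}_B(z')\le\eta$ passes the test in line 4.

*Proof.* For any $z'\in\mathcal Z$ and $z=(1-\kappa)v_0+\kappa z'$, expanding the definition of $B$ gives
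$$G_B(z')=G_A(z)-2\eta v_0+(\text{a constant on each block}).\tag{2}$$
Call $i_0$ and $j_0$ the pivots.

(a) Since $\langle z',\Delta^B(z')\rangle\le\eta$, both pivots have $\Delta^B_k(z')\le2\eta$. By (2), they are best responses to $z$ in $A$. Also by (2), $\Delta_k^A(z)\le\Delta_k^B(z')+2\eta$ for every other action. These other actions have total mass at most 1 in $z'$. Hence
$$\operatorname{gap}_A(z)=\kappa\langle z',\Delta^A(z)\rangle\le3\kappa\eta=\varepsilon.$$

(b) Let $z^*$ attain $H_\varepsilon(A)$, and put $\Delta^*=\Delta^A(z^*)$. Apart from one best response in each block, every action has $\varepsilon+\Delta_k^*\ge W^{-1/2}=12\eta$, so $\Delta_k^*\ge11\eta$. By (1), $\langle\tilde z,\Delta^*\rangle\le2\eta$. Thus $\tilde z$ has mass at most $2/11$ away from the two best responses, and they must be the pivots.

The mass of $z^*$ off the pivots is at most $\varepsilon/(11\eta)\le\kappa$. So $z^*=(1-\kappa)v_0+\kappa z^\circ$ for some $z^\circ\in\mathcal Z$. By (2), $\Delta_k^B(z^\circ)$ is zero on the pivots and equals $\Delta_k^*-2\eta\ge9\eta$ elsewhere. Consequently
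$$\operatorname{gap}_B(z^\circ)\le\langle z^\circ,\Delta^*\rangle\le\varepsilon/\kappa=3\eta.$$
Off the pivots, $3\eta+\Delta_k^B(z^\circ)\ge\varepsilon+\Delta_k^*$. This gives $H_{3\eta}(B)\le W$.

Finally, if $\operatorname{gap}_B(z')\le\eta$, then (1) gives $\langle z',\Delta^B(z^\circ)\rangle\le4\eta$. So $z'$ has mass at most $4/9$ off the pivots. ∎

### C.2 Technical lemmas for the upper bound

In this subsection $G$, $\Delta$ and $\operatorname{gap}$ refer to $B'=B/4$, whose observations have second moment at most 1. Since $|X-[X]_a|\le X^2/(4a)$, the output of Estimate$(z,s)$ satisfies
$$|\mathbb E\hat g_k-G_k(z)|\le s_k/4,\qquad \mathbb E\hat g_k^2\le Ts_k^2,\qquad|\hat g_k|\le Ts_k.\tag{3}$$

**Lemma 5.** Let $T\ge N$, and let $z$ be the pair used by Step$(s)$. For every $u\in\mathcal Z$,
$$\mathbb E\langle u,s^+\rangle\le(1-\gamma/2)\langle u,s\rangle+\gamma\big(\langle z,G(u)\rangle+4\langle z,s\rangle\big).$$

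*Proof.* We first bound the shift $\nu$ on the row block. Put
$$p_i=\frac1{Ts_i^2},\qquad w=\sum_ix_is_i=\frac{T}{\sum_is_i^{-3}},\qquad a_i=\frac w{s_i},\qquad\zeta=\frac{\gamma\hat g_I}{s_I}.$$
Then $p_ia_i=x_i$ and $|\zeta|\le1/50$. The same index maximizes $a_i$ and $p_i$, so
$$a_i\le1/\max_{i'}p_{i'}\le\min\{n,1/p_I\}\quad\text{for all }i.\tag{4}$$

Consider the trial shift $w\theta$, where $\theta=2\gamma+p_I(\zeta+45\zeta^2)$. It turns coordinate $i$ into $s_i(1+\beta_i)$, with
$$\beta_i=\theta a_i-\gamma-\zeta\mathbf 1\{i=I\}.$$
By (4), $\beta_i\ge-\gamma-2|\zeta|\ge-1/4$. Also $\sum_ip_i\beta_i=\gamma+45p_I\zeta^2$.

We have $|\theta|\le2\gamma+2p_I|\zeta|$ and $\sum_ip_ia_i^2=\sum_ix_ia_i\le\min\{n,1/p_I\}$. The triangle inequality in $L^2(p)$ now gives
$$\sum_ip_i\beta_i^2\le\big(3\gamma\sqrt n+3|\zeta|\sqrt{p_I}\big)^2\le18\gamma^2n+18p_I\zeta^2.$$
For $\beta\ge-1/4$ we have $(1+\beta)^{-2}\le1-2\beta+5\beta^2$. Therefore
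$$\sum_ip_i(1+\beta_i)^{-2}\le1-2\gamma+90\gamma^2n\le1.$$
The trial shift thus leaves a block sum of at most $T$, which implies $\nu\le w\theta$.

Now $wp_I\zeta=\gamma\sum_ix_i\hat g_i$, and (3) gives $\mathbb E[p_I\zeta^2]\le\gamma^2T=\gamma/50$. Using the bias bound in (3), we get $\mathbb E\nu\le\gamma(x^\top B'y+4w)$. Hence
$$\mathbb Es_i^+\le(1-\gamma/2)s_i+\gamma\big(x^\top B'y-G_i(z)+4w\big).$$
The column block satisfies the same bound with $-x^\top B'y$ in place of $x^\top B'y$, and with its own $w$. Average both bounds against $u$, add them, and use $-\langle u,G(z)\rangle=\langle z,G(u)\rangle$. ∎

For $\eta_0>0$, we measure the quality of a positive vector $s$ by
$$Q(s)=\max_{u\in\mathcal Z}\frac{\langle u,s\rangle}{\operatorname{gap}(u)+3\eta_0}.$$
This function is monotone and positively homogeneous. The next two lemmas assume
$$T\ge N,\qquad T\ge64\big(H_{\eta_0}(B')+2\eta_0^{-2}\big).\tag{5}$$

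**Lemma 6.** Under (5), the result $s^{(t)}$ of $t$ Steps from $s$ satisfies $Q(\mathbb Es^{(t)})\le2+3e^{-\gamma t/2}Q(s)$.

*Proof.* Let $z^\circ$ attain $H_{\eta_0}(B')$, and put $d_k=\eta_0+\Delta_k(z^\circ)$. Then $\sum_kd_k^{-2}\le T/64$. On each block, for any tolerance vector $s$, Hölder's inequality gives
$$T=\sum s_k^{-2}\le\Big(\sum d_ks_k^{-3}\Big)^{2/3}(T/64)^{1/3}.$$
That is, $8T\le\sum d_ks_k^{-3}$. Divide by $\sum s_k^{-3}$, add the two blocks, and apply (1):
$$8\langle z,s\rangle\le\langle z,d\rangle\le3\eta_0-\langle z,G(z^\circ)\rangle.$$

Adding Lemma 5 for $u$ and for $z^\circ$ therefore yields
$$\mathbb E\langle u+z^\circ,s^+\rangle\le(1-\gamma/2)\langle u+z^\circ,s\rangle+\gamma(\operatorname{gap}(u)+3\eta_0).$$
By iteration,
$$\langle u,\mathbb Es^{(t)}\rangle\le e^{-\gamma t/2}\langle u+z^\circ,s\rangle+2(\operatorname{gap}(u)+3\eta_0).$$
Finally, $\langle u+z^\circ,s\rangle\le Q(s)(\operatorname{gap}(u)+7\eta_0)\le3Q(s)(\operatorname{gap}(u)+3\eta_0)$. ∎

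**Lemma 7.** The output of Phase 1 always has $s_k\le2$ for all $k$. Under (5), it has $Q(s)\le66$ with probability at least $0.99$.

*Proof.* Fix a round $\ell$, with $K=2\Lambda/\ell+1$ chains. In each coordinate, at least half of the final values are at most their median. So the inverse square of the median is at most twice the average inverse square. After capping at 1, each block sum is at most $2T+N\le3T$. The rescaling factor is thus at most 2, which proves the first claim.

We show by induction that round $\ell$ ends with $Q(s)\le24e^\ell$, outside an event of conditional probability $Ne^{-\Lambda}$. Condition on the start of the round, and let $\bar s$ be the mean final state of a chain.

- In the first round, the starting vector has $Q\le2/(3\eta_0)\le T$, and $\gamma t/2\ge7(\Lambda+\log T)$.
- In a later round, the starting vector has $Q\le24e^{2\ell}$, and $\gamma t/2=7\ell$.

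In both cases Lemma 6 gives $Q(\bar s)\le3$.

By Markov's inequality and independence, the median in coordinate $k$ exceeds $4e^\ell\bar s_k$ with probability at most $2^K(4e^\ell)^{-K/2}\le e^{-\Lambda}$. If no coordinate does so, the round ends with $Q(s)\le2\cdot4e^\ell\cdot3=24e^\ell$.

The total failure probability is at most $(1+\log_2\Lambda)Ne^{-\Lambda}\le Ne^{-\Lambda/2}\le0.01$. The last round gives $Q(s)\le24e<66$. ∎

**Lemma 8.** For any tolerance vector $b$ with budget $T'$ and all $b_k\le1$, Phase 2 satisfies $\operatorname{gap}(\bar z)\le\langle\bar z,b\rangle$ with probability at least $1-\delta$.

*Proof.* Define $\mu_{t,v}$ like $Y_{t,v}$, with $G(z_t)$ in place of $\hat g_t$. Write $\mathbb E_t$ for expectation given the rounds before $t$. Since $1/\sqrt{T'}\le b_k\le1$, the bounds (3) give
$$|\mathbb E_tY_{t,v}-\mu_{t,v}|\le1/4,\qquad\mathbb E_tY_{t,v}^2\le4T',\qquad|Y_{t,v}|\le2T'.$$
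Put $\lambda=\alpha/4+4\alpha^2T'=3\alpha/8$. From $e^a\le1+a+a^2$ for $|a|\le1$, we obtain
$$\mathbb E_te^{\pm\alpha Y_{t,v}}\le1\pm\alpha\mu_{t,v}+\lambda.\tag{6}$$

The sum $\sum_v\exp(\alpha\sum_{r<t}Y_{r,v})\,\mu_{t,v}$ is proportional to
$$\sum_v\pi_{t,v}\big(\langle v,G(z_t)+b\rangle-\langle z_t,b\rangle\big)=\langle z_t,G(z_t)\rangle=0.$$
So the plus sign in (6) gives $\mathbb E\sum_v\exp(\alpha\sum_tY_{t,v})\le nm\,e^{M\lambda}$. The minus sign gives $\mathbb E\exp\big(\alpha\sum_t(\mu_{t,v}-Y_{t,v})\big)\le e^{M\lambda}$ for each $v$.

By Markov's inequality, with probability at least $1-\delta$ both exponents are at most $M\lambda+\log(2nm/\delta)$ for all $v$. Adding them,
$$\frac1M\sum_t\mu_{t,v}\le\frac{2\lambda}\alpha+\frac{2\log(2nm/\delta)}{\alpha M}\le1.$$
By linearity of $G$, this says that $\langle v,G(\bar z)\rangle\le\langle\bar z,b\rangle$ for every vertex $v$. ∎

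**Proof of Lemma 1.** Each round of Phase 1 costs $O(T\Lambda)$ observations, and the first costs a further $O(T\log T)$. There are $1+\log_2\Lambda$ rounds. Phase 2 costs $2M$. This gives the sample bound. Part (a) follows from Lemma 8, since $\operatorname{gap}_B=4\operatorname{gap}_{B'}$.

For (b), take $\eta_0=\eta/8$. By Lemma 2,
$$H_{\eta_0}(B')+2\eta_0^{-2}=16H_{\eta/2}(B)+128\eta^{-2}\le(16\cdot144+128\cdot144)W\le T/64.$$
So (5) holds. With probability at least $0.99-\delta$, Lemmas 7 and 8 give
$$\operatorname{gap}(\bar z)\le\langle\bar z,b\rangle\le\tfrac{66}{200}\big(\operatorname{gap}(\bar z)+3\eta_0\big)\le\tfrac13\langle\bar z,b\rangle+\eta_0.$$
Hence $\operatorname{gap}(\bar z)\le\langle\bar z,b\rangle\le\frac32\eta_0\le\eta/4$. The pair is returned and has the required accuracy. ∎

## D Proof of $\varepsilon$-Nash Equilibrium Lower Bounds

**Proof of Theorem 3.** Let $\hat z$ be the output, let $E$ be the event that it is $\varepsilon$-Nash for $A$, and put $\bar z=\mathbb E_A[\hat z\mid E]$. By convexity, $\operatorname{gap}(\bar z)\le2\varepsilon$.

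Fix a row with $\bar x_i\le1/2$. All rows but at most one qualify. Put
$$d_i=2\varepsilon+\Delta_i(\bar z),\qquad S=V_A+2\varepsilon-(A\hat y)_i.$$
Then $S\ge0$ on $E$, and $\mathbb E_A[S\mid E]\le d_i$. Two applications of Markov's inequality show that
$$F=E\cap\{\hat x_i\le3/4,\ S\le6d_i\}$$
has $\mathbb P_A(F)\ge(1-\delta)(1-\frac23-\frac16)\ge\frac17$.

On $F$, the gain in $A$ from deviating to row $i$ is at least $-S\ge-6d_i$. If we alter only row $i$ and thereby raise its payoff against $\hat y$ by $t\ge0$, this gain rises by $(1-\hat x_i)t\ge t/4$.

In case (i), form $B$ by adding $32d_i$ to row $i$. On $F$, the gain becomes at least $2d_i>\varepsilon$.

In case (ii), replace each $A_{ij}$ in row $i$ by $(1-\theta)A_{ij}+\theta$, where $\theta=\min\{1,128d_i\}$. The new matrix $B$ lies in $\mathcal M$. On $F$, all coordinates of $A\hat y$ are at most $V_A+2\varepsilon\le3/4$. If $\theta<1$, then $t\ge32d_i$, and the gain again exceeds $\varepsilon$. If $\theta=1$, the gain is
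$$\sum_{i'\ne i}\hat x_{i'}\big(1-(A\hat y)_{i'}\big)\ge1/16>\varepsilon.$$

In both cases $\mathbb P_B(F)\le\delta$ and $\|B-A\|_\infty\le256d_i$. By Lemma 3, row $i$ receives at least $cd_i^{-2}\log(1/\delta)$ expected samples. Summing over rows, and likewise over columns,
$$2\,\mathbb E_A\tau\ge c\log(1/\delta){\sum_k}'(2\varepsilon+\Delta_k(\bar z))^{-2}\ge cH_{2\varepsilon}\log(1/\delta).$$
Lemma 2 gives $H_{2\varepsilon}\ge H_\varepsilon/16$. ∎

**Proof of Theorem 4.** Choose sets $[m]=S_0\supset S_1\supset\dots\supset S_L=\{j^*\}$ with $|S_t|=2^{L-t}$, and distinct rows $r_0,\dots,r_{L-1}$. Define
$$A_{r_t,j}=\begin{cases}-1&j\notin S_t,\\ \phantom{-}1&j\in S_t\setminus S_{t+1},\\ \phantom{-}0&j\in S_{t+1}.\end{cases}$$
All other rows are identically $-1$. Random relabeling makes the chain of sets and the list of rows uniform and independent.

The pair $(r_0,j^*)$ is an equilibrium of value 0, at which the ordinary rows have gap 1. Hence
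$$n/27\le H\le n+(L+m)\varepsilon^{-2}\le33n.$$
Theorem 3(ii) gives the bound $cH\log(1/\delta)$. It remains to prove the bound $cnL$.

*A correct output identifies $j^*$.* Let $(x,y)$ be $\varepsilon$-Nash, and let $U_t$ be the mass of $y$ outside $S_t$. Then $U_{t+1}-2U_t=(Ay)_{r_t}\le2\varepsilon$, and $U_0=0$. So $U_L\le2\varepsilon(2^L-1)<1/2$, and $j^*$ is the heaviest column of $y$.

*A stronger oracle.* Give the algorithm exact entries, to which it can add its own noise, and fix its randomness. After it stops, let it query the entire heaviest column, using $n$ more queries.

The oracle keeps a level $t$, initially 0. At level $t$ it has revealed $S_0,\dots,S_t$ and $r_0,\dots,r_{t-1}$. A query $(i,j)$ is a *hit of size $g\ge1$* if $i=r_{t+g-1}$ and $j\in S_{t+g-1}$. A hit raises the level to $t+g$. Any other query either lies in a revealed row or returns $-1$. If the output is correct, the level ends at $L$, because $(r_{L-1},j^*)$ is queried.

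*Counting hit sequences.* Fix the times and the sizes $g_1,\dots,g_h$ of the hits. On the event that these are exactly the hits, the query at the $a$-th hit time is a fixed function of the data revealed at level $t=g_1+\dots+g_{a-1}$.

Conditionally on that data alone, $r_{t+g_a-1}$ is uniform over at least $n/2$ rows. Independently, any given column lies in $S_{t+g_a-1}$ with probability at most $2^{1-g_a}$. Whether both match the query is determined by the data at level $t+g_a$. By successive conditioning, the prescribed sequence has probability at most $\prod_a(2/n)2^{1-g_a}$.

Reaching level $L$ requires $\sum_ag_a=L$, and $\sum_{g\ge1}2^{1-g}(3/2)^g=6$. So the probability of reaching it within $q$ queries is at most
$$(2/3)^L\sum_h\binom qh(12/n)^h\le(2/3)^Le^{12q/n}.$$
For $q=\lfloor nL/60\rfloor+n$ and $L\ge70$, this is below $1/4$. Therefore $\mathbb P(\tau>nL/60)\ge1-\delta-1/4\ge1/2$, and $\mathbb E\tau\ge nL/120$. ∎

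## E Proofs of Proposition 2 and Corollary 1

**Proof of Proposition 2.** Let $z$ attain $H_{\varepsilon/4}(A)$. A block with a single action contributes nothing to the duality gap, so we ignore it. In each other block, pick a best response $k^*$. Put $r_k=(\varepsilon/4+\Delta_k^A(z))/4$ for $k\ne k^*$, and let $r_{k^*}$ be the smallest of these numbers. By Lemma 2, $\sum_kr_k^{-2}\le CH_\varepsilon(A)$.

Suppose the true matrix $B$ satisfies $|G_B(z)_k-G_A(z)_k|\le r_k$ for all $k$. Then
$$-\tfrac32\Delta_k^A(z)-\varepsilon/8\le G_B(z)_k-G_B(z)_{k^*}\le\varepsilon/8.$$
So $\Delta_k^B(z)\le\frac32\Delta_k^A(z)+\varepsilon/4$, and $\operatorname{gap}_B(z)\le\varepsilon$.

Test the actions in turn. In attempt $t=1,2,\dots$ for action $k$, estimate $G_B(z)_k$ to within $r_k/2$ with failure probability $2^{-t-1}\delta$. This takes $O(r_k^{-2}(t+\log(1/\delta)))$ fresh samples. The action passes once an estimate is within $r_k/2$ of $G_A(z)_k$. Return $z$ when all actions have passed.

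If $B=A$, the expected cost is $O(H_\varepsilon\log(1/\delta))$. If $\operatorname{gap}_B(z)>\varepsilon$, some fixed action violates its bound, and it ever passes with probability at most $\delta/2$. To ensure termination, alternate samples with Algorithm 2 at confidence $\delta/2$ and return the first answer. ∎

**Proof of Corollary 1.** Put $\delta'=\varepsilon^2\delta/3$, and sample each entry $\lceil2\log(2nm/\delta')\rceil$ times. With probability at least $1-\delta'$, the empirical matrix satisfies $\|\hat A-A\|_\infty\le1$. Call this the good event, and let $R=1+\|\hat A\|_\infty$.

Simulate an observation of $A_{ij}/R$ as follows. With probability $R^{-2}$, take a real sample $X$ and report $\hat A_{ij}/R+R(X-\hat A_{ij})$. Otherwise report $\hat A_{ij}/R$. The report has mean $A_{ij}/R$. On the good event, this mean lies in $[-1,1]$ and the variance is at most 2, so Theorem 5 applies.

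Run Algorithm 2 on these reports with accuracy $\varepsilon/R$ and confidence $\delta/3$. Its complexity parameter is $R^2H_\varepsilon(A)\le R^2N/\varepsilon^2$. The expected number of real samples is $R^{-2}$ times the expected number of reports. Since $R\le2+\|A\|_\infty$ on the good event, the claimed bound holds there.

Alternate the real samples with those of a fallback procedure. It samples each entry $\lceil8\varepsilon^{-2}\log(6nm/\delta)\rceil$ times and returns an empirical equilibrium, which is $\varepsilon$-Nash with probability at least $1-\delta/3$ (MJR, Lemma 1). Return the first answer. The total error probability is at most $\delta$, and the complement of the good event adds only $O(nm\log(nm/\delta))$ to the expected cost. ∎
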